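\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\e}{\epsilon}
\newcommand{\z}{\zeta}
\newcommand{\dhat}{{\hat\delta}}
\newcommand{\Dhat}{{\hat\Delta}}
\newcommand{\hhat}{{\hat h}}
\newcommand{\bfmu}{{\boldsymbol{\mu}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{{\bar{\QQ}}}

\begin{document}

\title[Weak approximation and arithmetic complexity]{Weak approximation
and the\\ arithmetic complexity of morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawaguchi and Silverman compared the arithmetic distance
$\dhat(\f,\psi)=\sup|\hhat_\f-\hhat_\psi|$ between two endomorphisms
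of~$\PP^N$ with the heights of their coefficients. We give a short,
elementary proof of their theorem. Its main step is the inequality
\[
  h(\f)\le\sup_{P\in\PP^N(\Qbar)}\bigl(h(\f(P))-d\,h(P)\bigr),
  \qquad d=\deg(\f),
\]
which follows from weak approximation. The proof also lowers the
constant $(d+1)\binom{N+d}{N}$ in their explicit estimate to~$d+1$,
which is best possible.
\end{abstract}

\maketitle

\section*{Prelude}

Ever since N\'eron and Tate introduced the canonical height, there has
been interest in how far it can stray from the naive height. On an
elliptic curve, a standard method is to write the difference as a sum
over places and to bound each term separately, as in the work of
Cremona, Prickett, and Siksek~\cite{CPS}. Bruin~\cite[Th\'eor\`eme~2.1]{Bruin}
showed that over~$\Qbar$ this method loses nothing. Only finitely many
places contribute, so weak approximation provides a single point that
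is nearly extremal at all of them. In this note we apply Bruin's
observation to morphisms of projective space.

\section*{Introduction}

Throughout, $h$ is the absolute logarithmic Weil height, and all
morphisms are defined over~$\Qbar$. For a morphism
$\f:\PP^N\to\PP^N$ of degree~$d$, we write~$h(\f)$ for the height of
the projective point formed by all of its coefficients. If~$d\ge2$,
then Tate's construction~\cite[\S B.4]{HS} yields the canonical
height~$\hhat_\f$, the unique function on~$\PP^N(\Qbar)$ such that
\begin{equation}
  \label{eqn:canht}
  \hhat_\f-h\ \text{is bounded}
  \qquad\text{and}\qquad
  \hhat_\f\circ\f=d\,\hhat_\f.
\end{equation}
Kawaguchi and Silverman~\cite{KS} introduced the \emph{arithmetic
distance}
\[
  \dhat(\f,\psi)
  =\sup_{P\in\PP^N(\Qbar)}\bigl|\hhat_\f(P)-\hhat_\psi(P)\bigr|
\]
and compared it with~$h(\f)$ and~$h(\psi)$. We prove their main
result~\cite[Theorems~1 and~15]{KS} in the following form.

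\begin{theorem}
\label{thm:main}
Fix $N\ge1$ and $d,d'\ge2$. There is a constant $c=c(N,d,d')$ such
that any two morphisms $\f,\psi:\PP^N\to\PP^N$ of respective
degrees~$d$ and~$d'$ satisfy
\begin{align}
  \dhat(\f,\psi)&\le c\,\bigl(h(\f)+h(\psi)+1\bigr),
    \label{eqn:lower}\\
  h(\f)&\le(d+1)\,\dhat(\f,\psi)+c\,\bigl(h(\psi)+1\bigr).
    \label{eqn:upper}
\end{align}
\end{theorem}

The coefficient~$d+1$ in~\eqref{eqn:upper} replaces the coefficient
$(d+1)\binom{N+d}{N}$ of~\cite{KS} and cannot be reduced further
(Remark~\ref{rem:sharp}). See Remark~\ref{rem:notation} for the
relation with the $\ll$~notation used in~\cite{KS}. As in that paper,
the theorem has a finiteness consequence.

\begin{corollary}
\label{cor:finite}
Given~$\psi$ and~$d$ as above and a number~$B$, the height~$h(\f)$ is
bounded on the set of degree~$d$ morphisms with $\dhat(\f,\psi)\le B$.
Only finitely many of them are defined over number fields of degree
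below a given bound.
\end{corollary}

In~\cite{KS}, the bound~\eqref{eqn:lower} is deduced from a theorem of
Call and Silverman~\cite{CS} on canonical heights in families. The
main bound~\eqref{eqn:upper} is approached by recovering~$\f$ from its
values at $\binom{N+d}{N}$ points, using a generic interpolation matrix
and the Zariski density of points of height zero. That interpolation
step has a gap, at least in the arXiv version; see
Remark~\ref{rem:gap}. For~$N=1$, Kieffer~\cite{Kieffer} has studied in
detail how to bound~$h(\f)$ by interpolation. His Theorem~1.2 has
leading coefficient~$1$, at the price of many sample points and an
error term that depends on the number field.

We evaluate~$\f$ at just one point, and we make no attempt to control
the height of that point. The quantity $h(\f(P))-d\,h(P)$ is a sum of
local terms. By Cauchy's estimate, each term can be made as large as
the corresponding local term of~$h(\f)$, and by weak approximation
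this can nearly be done at all places simultaneously. That
gives~\eqref{eqn:upper}. The fact that only finitely many places
matter comes from the textbook Nullstellensatz argument
(cf.~\cite[Theorem~B.2.5]{HS}), which we carry out with Cramer's rule
so that it proves~\eqref{eqn:lower} as well.

Each of these ingredients is old. The use of weak approximation is
Bruin's, and a one-variable analogue of our local estimate
is~\cite[Proposition~3.1]{Kieffer}. Our contribution is to notice that
together they prove Theorem~\ref{thm:main}. No result of~\cite{CS}
or~\cite{KS} is assumed.

\section{Arithmetic complexity and the height defect}

We write $\|\cdot\|$ for the supremum norm of a function
on~$\PP^N(\Qbar)$.

\begin{definition}
The \emph{height defect} of a morphism $\f:\PP^N\to\PP^N$ of
degree~$d$ is the function
\[
  E_\f=h\circ\f-d\,h.
\]
For $d\ge2$, following~\cite{KS}, the \emph{arithmetic complexity}
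of~$\f$ is $\dhat(\f)=\|\hhat_\f-h\|$.
\end{definition}

The two are related by a special case of~\cite[Proposition~6]{KS},
whose proof we include.

\begin{lemma}
\label{lem:defect}
If $d\ge2$, then $(d-1)\dhat(\f)\le\|E_\f\|\le(d+1)\dhat(\f)$.
\end{lemma}
\begin{proof}
By~\eqref{eqn:canht}, the function $g=\hhat_\f-h$ is bounded and
$E_\f=d\,g-g\circ\f$. Now use $\|g\circ\f\|\le\|g\|=\dhat(\f)$.
\end{proof}

\section{A comparison of $h(\f)$ with $\|E_\f\|$}

The rest of the argument involves no dynamics.

\begin{theorem}
\label{thm:compare}
For all $N,d\ge1$ there is a positive integer $r=r(N,d)$ such that
every morphism $\f:\PP^N\to\PP^N$ of degree~$d$ satisfies
\[
  \frac{\|E_\f\|-\log r!}{r}\le h(\f)
  \le\sup_{P\in\PP^N(\Qbar)}E_\f(P)\le\|E_\f\|.
\]
\end{theorem}

We first fix notation. Choose a \emph{lift} of~$\f$, that is, a tuple
$F=(F_0,\ldots,F_N)$ of forms of degree~$d$ in $X_0,\ldots,X_N$
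defining~$\f$. These forms have no common zero other than the origin.
Let~$K$ be a number field containing the coefficients of~$F$. For each
place~$v$ of~$K$, normalize~$|\cdot|_v$ to extend a standard absolute
value of~$\QQ$, and put $n_v=[K_v:\QQ_v]/[K:\QQ]$. Let $\e_v=1$ if~$v$
is archimedean and $\e_v=0$ otherwise, so $\sum_v n_v\e_v=1$. We
write~$|x|_v$ for the largest absolute value of a coordinate of a
vector~$x$, and~$|F|_v$ for the largest absolute value of a
coefficient of~$F$. Finally, for nonzero $x\in K^{N+1}$ let
\[
  E_v(x)=\log|F(x)|_v-d\log|x|_v.
\]
If $[x]\in\PP^N(K)$ is the point with coordinates~$x$, then by the
definition of the height,
\begin{equation}
  \label{eqn:sums}
  E_\f([x])=\sum_v n_vE_v(x)
  \qquad\text{and}\qquad
  h(\f)=\sum_v n_v\log|F|_v.
\end{equation}
We compare these two sums term by term.

\begin{lemma}
\label{lem:local}
There are a positive integer~$r$, depending only on~$N$ and~$d$, and a
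nonzero $D\in K$, depending only on~$F$, such that for all~$v$ and all
nonzero $x\in K^{N+1}$,
\[
  \log|D|_v-(r-1)\log|F|_v-\e_v\log r!
  \le E_v(x)\le\log|F|_v+\e_v\log r!.
\]
\end{lemma}
\begin{proof}
Let~$V_e$ be the space of forms of degree~$e$ over~$\Qbar$.
For~$e\ge d$, let~$U_e$ be the set of $F\in V_d^{N+1}$ for which the
linear map
\begin{equation}
  \label{eqn:mult}
  V_{e-d}^{N+1}\longrightarrow V_e,\qquad
  (G_0,\ldots,G_N)\longmapsto G_0F_0+\cdots+G_NF_N,
\end{equation}
is onto. In the monomial bases, each entry of the matrix of this map
is~$0$ or a coefficient of~$F$, so~$U_e$ is Zariski open. Multiplying
by the variables shows that $U_e\subset U_{e+1}$. The Zariski topology
is noetherian, so this chain stabilizes at some $e=e(N,d)$. By the
Nullstellensatz, the ideal generated by a lift of a morphism contains
all forms of large degree. Hence this one set~$U_e$ contains every
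lift of every morphism of degree~$d$. Put $r=\dim V_e$.

For our given~$F$, choose~$r$ columns of the matrix
of~\eqref{eqn:mult} whose determinant~$D$ is nonzero. They represent
products $M_kF_{j_k}$, where the~$M_k$ are monomials of degree~$e-d$.
Cramer's rule gives
\[
  DX_i^e=\sum_{k=1}^r b_{ik}M_kF_{j_k}\qquad\text{for $0\le i\le N$,}
\]
where each~$b_{ik}$ is a cofactor, and so is a signed sum of at most
$(r-1)!$ products of $r-1$ coefficients of~$F$. Evaluating at~$x$ and
choosing~$i$ with $|x_i|_v=|x|_v$, we find that
\[
  |D|_v\,|x|_v^e
  \le(r!)^{\e_v}\,|F|_v^{r-1}\,|x|_v^{e-d}\,|F(x)|_v.
\]
This is the first inequality. The second holds because each~$F_j$ has
at most $\dim V_d\le r\le r!$ terms.
\end{proof}

\begin{proof}[Proof of the Lower Bound in Theorem~\ref{thm:compare}]
Given $P\in\PP^N(\Qbar)$, take~$K$ large enough that $P\in\PP^N(K)$.
Multiply the inequalities of Lemma~\ref{lem:local} by~$n_v$ and sum
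over~$v$. The product formula removes~$D$, and~\eqref{eqn:sums} gives
\[
  -(r-1)h(\f)-\log r!\le E_\f(P)\le h(\f)+\log r!.
\]
Since $h(\f)\ge0$, it follows that $\|E_\f\|\le r\,h(\f)+\log r!$.
\end{proof}

For the upper bound we need the weak approximation
theorem~\cite[Theorem~1]{AW}, applied one coordinate at a time. It
says that if~$S$ is a finite set of places of~$K$, and if for each
$v\in S$ we are given a nonempty $v$-adically open set
$W_v\subset K^{N+1}$, then the sets~$W_v$ have a point in common.

\begin{proof}[Proof of the Upper Bound in Theorem~\ref{thm:compare}]
Let~$\bfmu_m$ be the group of $m$th roots of unity, and take~$K$ large
enough to contain~$\bfmu_{d+1}$ and~$\bfmu_{d+2}$. Fix $\eta>0$. For
each place~$v$, the set
\[
  W_v=\bigl\{x\in K^{N+1}\smallsetminus\{0\}:
      E_v(x)>\log|F|_v-\eta\bigr\}
\]
is $v$-adically open, because~$E_v$ is continuous.

We claim that~$W_v$ is nonempty. Choose a term~$aX^I$ of some~$F_j$
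with $|a|_v=|F|_v$. Choose $m\in\{d+1,d+2\}$, subject to $|m|_v=1$
if~$v$ is nonarchimedean; this is possible since the two integers are
coprime. All exponents occurring in~$F_j$ are smaller than~$m$, so
orthogonality of characters gives
\[
  a=\frac{1}{m^{N+1}}\sum_{\z\in\bfmu_m^{N+1}}\z^{-I}F_j(\z).
\]
By the triangle inequality or the ultrametric inequality, some~$\z$
satisfies $|F_j(\z)|_v\ge|a|_v$. As $|\z|_v=1$, this~$\z$ lies
in~$W_v$.

Let~$S$ be the finite set of places that are archimedean or at which
$|D|_v\ne1$ or $|F|_v\ne1$. By weak approximation, some~$x$ lies
in~$W_v$ for every $v\in S$. For $v\notin S$, Lemma~\ref{lem:local}
says that $E_v(x)=0=\log|F|_v$. Hence~\eqref{eqn:sums} gives
\[
  E_\f([x])\ge h(\f)-\eta\sum_{v\in S}n_v.
\]
The set~$S$ does not depend on~$\eta$, so letting $\eta\to0$ finishes
the proof.
\end{proof}

\begin{remark}
\label{rem:sharp}
Theorem~\ref{thm:compare} and Lemma~\ref{lem:defect} give
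\begin{equation}
  \label{eqn:chain}
  h(\f)\le\|E_\f\|\le(d+1)\dhat(\f)\qquad\text{for $d\ge2$.}
\end{equation}
Equality holds throughout for maps of arbitrarily large height. Take
an integer $A\ge2$ and put
\[
  f=[AX_0:X_1:\cdots:X_N],\qquad
  \nu=[X_1^d:X_0^d:X_2^d:\cdots:X_N^d].
\]
Then $\|h\circ f-h\|\le\log A$ and $h\circ\nu=d\,h$.
By~\eqref{eqn:canht}, the map
\[
  \f=f^{-1}\circ\nu\circ f
    =[X_1^d:A^{d+1}X_0^d:AX_2^d:\cdots:AX_N^d]
\]
has $\hhat_\f=h\circ f$. Thus $\dhat(\f)\le\log A$, while
$h(\f)=(d+1)\log A$. Taking~$\psi$ to be a power map, we see that the
coefficient $d+1$ in~\eqref{eqn:upper} is optimal.

This also settles a problem raised in~\cite[Remark~10]{KS}, which asks
for bounds on $\alpha(N,d)=\limsup_{h(\f)\to\infty}h(\f)/\Dhat(\f)$,
where $\Dhat(\f)=\|E_\f\|/d$. The answer is $\alpha(N,d)=d$. (For
$d=1$, use the map~$f$ itself.)
\end{remark}

\begin{remark}
\label{rem:gap}
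For $N=1$, Proposition~11 in the arXiv version of~\cite{KS}
bounds~$h(\f)$ in terms of the heights of $d+1$ general points
$a_0,\ldots,a_d$ and of their images. No such bound exists, since the
maps
\[
  \f_t(z)=t\,\frac{(z-a_1)\cdots(z-a_d)}{(z-a_0)^d},
  \qquad t=1,2,3,\ldots,
\]
agree at these points and have $h(\f_t)\ge\log t$. The trouble is that
the interpolation formula needs the vectors~$F(x)$, whereas~$\f([x])$
determines~$F(x)$ only up to a scalar that varies with~$x$. We have
not compared the journal version. In any case, the theorems deduced
from that proposition are true, as the present proof shows.
\end{remark}

\section{Arithmetic distance and finiteness}

It remains to pass from one morphism to two.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:defect} and the lower bound in
Theorem~\ref{thm:compare} provide a constant $c_0=c_0(N,d,d')$ with
\[
  \dhat(\f)\le c_0\bigl(h(\f)+1\bigr)
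  \qquad\text{and}\qquad
  \dhat(\psi)\le c_0\bigl(h(\psi)+1\bigr).
\]
The triangle inequality for $\|\cdot\|$ and~\eqref{eqn:chain} give
\begin{gather*}
  \dhat(\f,\psi)\le\dhat(\f)+\dhat(\psi),\\
  h(\f)\le(d+1)\dhat(\f)
       \le(d+1)\bigl(\dhat(\f,\psi)+\dhat(\psi)\bigr).
\end{gather*}
So~\eqref{eqn:lower} and~\eqref{eqn:upper} hold with $c=(d+1)c_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
The height bound is~\eqref{eqn:upper}. A morphism is determined by the
projective point formed by its coefficients, and by Northcott's
theorem~\cite[Theorem~B.2.3]{HS}, any set of such points of bounded
height and bounded degree over~$\QQ$ is finite.
\end{proof}

\begin{remark}
\label{rem:notation}
In~\cite{KS} the main theorem is displayed as
\[
  \dhat(\f,\psi)-h(\psi)\ll h(\f)\ll\dhat(\f,\psi)+h(\psi),
\]
with constants depending on~$N$ and both degrees. (The error term in
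\cite[Theorem~15]{KS} is written $O_{N,d}(h(\psi))$, but the constant
obtained there depends on $\deg(\psi)$ too, as ours does.) The display
has to be read as in Theorem~\ref{thm:main}, allowing additive
constants and a constant factor on~$h(\psi)$. Indeed, $\psi(z)=z^2+1$
and $\f=\psi\circ\psi$ have $\dhat(\f,\psi)=h(\psi)=0<h(\f)$, so an
additive constant is needed. Next, for an integer $A\ge2$, the morphism
\[
  \psi=[X_0^2:X_1^2-AX_0X_1:X_2^2-AX_1X_2]
\]
has height $\log A$ and sends $[1:A:A^2]$ to the fixed point
$[1:0:0]$. If~$\f$ is the squaring map, then $h(\f)=0$ but
$\dhat(\f,\psi)-h(\psi)\ge\log A$, so the factor is needed as well.
\end{remark}

\end{document}
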